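\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[AT decompositions in H\"older norms]{Simple noncommutative tori are AT~algebras in H\"older norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
Every simple noncommutative $d$-torus is a direct limit of circle algebras in the H\"older norm of any exponent less than $1/(d-1)$. For all irrational rotation algebras, and for almost all tori in each dimension, any exponent less than $1$ is possible. The exponent $1$ is never possible.
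\end{abstract}

\maketitle

\section{Introduction}

The noncommutative torus $A_\te$ of a real skew symmetric $d \times d$ matrix $\te$ has unitary generators $u_1, \dots, u_d$ with $u_j u_k = \exp (2 \pi i \te_{j,k}) u_k u_j$. Rotating the generators gives an action $\gamma$ of $\R^d$, and hence H\"older norms
\[
\| a \| + \sup_{t \neq 0} \frac{\| \gamma_t (a) - a \|}{|t|^\alpha}, \qquad 0 < \alpha \leq 1.
\]
Phillips proved (Theorem~3.8 of~\cite{Ph}) that $A_\te$ is an AT~algebra whenever it is simple. We show that the direct limit can be made to converge in a H\"older norm. That is, $A_\te$ has an increasing sequence of subalgebras, each a finite direct sum of algebras $C (S^1, M_n)$, whose smooth matrix functions are dense in the completion of the polynomials for that norm.

This holds for every simple $A_\te$ when $\alpha < 1/(d-1)$ (Theorem~\ref{Main}). It holds for all $\alpha < 1$ when the trace is injective on $K_0 (A_\te)$, and so for every irrational rotation algebra and for almost every $\te$ in each dimension. It always fails for $\alpha = 1$ (Theorem~\ref{Sharp}). When the trace is injective on $K_0$, we determine exactly which moduli of continuity are possible: all those weaker than the Lipschitz modulus (Corollary~\ref{Exact}). For general $\te$ we do not know the best exponent.

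The C*-algebraic decomposition was found by Elliott and Evans~\cite{EE} for $d = 2$ and by Q.~Lin~\cite{LQ} for $d = 3$. Large classes in higher dimensions were treated by Boca~\cite{Bc} and Kishimoto~\cite{Ks}. Phillips obtained the general case from the tracial Rokhlin property and H.~Lin's classification theorem~\cite{Ln}. Later structure theorems enlarge the class of groups, for instance to finitely generated abelian groups~\cite{ELi} and nilpotent groups~\cite{EG, EV}, and they too concern the C*-norm. The Elliott-Evans subalgebras can be built from smooth elements, and have been used to model the differential geometry of the torus~\cite{LLS}. We know of no earlier proof of convergence in a H\"older norm, even for $d = 2$.

Our argument uses neither classification nor the known AT~decompositions, so it also gives a direct proof of Phillips' theorem. We approximate a subtorus by a direct sum of two subtori of complementary corners, and continue until only circles remain. This strategy is the cut-down method of Elliott and Q.~Lin~\cite{EL, LQ}. Each cut is made in an approximately central rotation algebra, as in~\cite{BKR}, using Rieffel's projections~\cite{Rf} and the Heisenberg modules of Connes and Rieffel~\cite{Cn, Rf}. It is a form of Berg's technique~\cite{Bg}.

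Three things are added to this method. First, the error of a cut can be split into a slowly oscillating part and a rapidly oscillating part, whose sizes are controlled separately. Second, a compactness argument for lattices supplies a cut which lowers the rank, with the estimates needed for every exponent below $1$, for any subtorus which is not rational. Third, a rational subtorus can be cut into two which are not rational. Only this last step loses regularity.

Section~\ref{Prelim} sets up the norms and reduces the problem to local approximation. Section~\ref{Cutting} constructs the cuts, and Section~\ref{Dioph} finds the parameters for them. The induction and the obstruction at exponent $1$ are in Section~\ref{Limit}.

We write $\e (t) = \exp (2 \pi i t)$. The Euclidean inner product and norm are $x \cdot y$ and $|x|$. For unitaries $w_1, \dots, w_n$ and $x \in \Z^n$, we put $w^x = w_1^{x_1} \cdots w_n^{x_n}$.

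\section{H\"older algebras and toral groups}\label{Prelim}

We begin with the known facts to be used. Call a real skew symmetric $n \times n$ matrix $\ph$ \emph{nondegenerate} if there is no nonzero $x \in \Q^n$ with $\ph x \in \Q^n$. The canonical trace on $A_\ph$ is the tracial state vanishing on $u^x$ for $x \neq 0$.

\begin{thm}\label{Facts}
Let $\ph$ be a real skew symmetric $n \times n$ matrix.
\begin{enumerate}
\item $A_\ph$ is simple if and only if $\ph$ is nondegenerate. The canonical trace is then the only tracial state.
\item $K_0 (A_\ph)$ and $K_1 (A_\ph)$ are free of rank $2^{n-1}$. For $1 \leq r \leq n$, the algebra $C^* (u_1, \dots, u_r)$ is the noncommutative torus of the upper left $r \times r$ block of $\ph$, and its inclusion in $A_\ph$ is injective on K-theory.
\item The image of $K_0 (A_\ph)$ under the canonical trace is generated by $1$ and the Pfaffians of the principal submatrices of $\ph$ of even size.
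\end{enumerate}
\end{thm}

\begin{proof}
For~(1), see~\cite{Sl}, or Lemma~1.7 and Theorem~1.9 of~\cite{Ph}. Part~(2) follows from the exact sequence of~\cite{PV}, since adjoining a generator is a crossed product by an automorphism homotopic to the identity. Part~(3) is in~\cite{El}.
\end{proof}

\begin{ntn}\label{Kappa}
From now on $d \geq 2$, the $d \times d$ matrix $\te$ is nondegenerate, $A = A_\te$, and $\tau$ is its trace. Let $m$ be the rank of $\tau_* (K_0 (A))$, so that $2 \leq m \leq 2^{d-1}$. Let $\kappa$ be the largest integer such that
\[
\kappa \leq m - 1 \qquad \text{and} \qquad 2^{\kappa - 1} - 1 \leq 2^{d-1} - m.
\]
Then $1 \leq \kappa \leq d - 1$, and $\kappa = 1$ if $m = 2$ or $m = 2^{d-1}$.

Set $\gamma_t (u_j) = \e (t_j) u_j$ for $t \in \R^d$, and let $A^\infty$ be the algebra of smooth elements for $\gamma$. A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\om$ on $[0, \infty)$ with $\om (0) = 0$. Let $A^\om \subset A$ be the closure of the span of the monomials $u^x$ in the norm
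\[
\| a \|_\om = \| a \| + \sup_{t \neq 0} \frac{\| \gamma_t (a) - a \|}{\om (|t|)}.
\]
It is a separable Banach *-algebra containing $A^\infty$. For $\om (t) = t$ we denote the supremum by $\Lip (a)$. Finally, put $\Phi (L) = 1 / \om (1/L)$ for $L \geq 1$.
\end{ntn}

Concavity gives $\min (2, L t) \leq 2 \Phi (L) \om (t)$. Consequently,
\begin{equation}\label{Interp}
\| a \| \leq \ep \ \text{ and } \ \Lip (a) \leq \ep L
\quad \text{imply} \quad
\| a \|_\om \leq (2 + \om (1)) \, \ep \, \Phi (L).
\end{equation}

A \emph{circle algebra} is a finite direct sum $C = \bigoplus_i C (S^1, M_{n_i})$, and $C^\infty$ is its subalgebra of smooth functions. Its \emph{standard generators} are the constant matrix units $e^{(i)}_{j,k}$ and the elements $z_i = z e^{(i)}_{1,1}$, where $z$ is the coordinate on $S^1$.

\begin{dfn}\label{ATDef}
We say that $A^\om$ is an \emph{AT~algebra} if there are circle algebras $C_k$ and injective unital homomorphisms $\sigma_k \colon C_k \to A$ such that the algebras $\sigma_k (C_k^\infty)$ increase, lie in $A^\om$, and have dense union in $A^\om$.
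\end{dfn}

Taking closures in the C*-norm then shows that $A$ is an AT~algebra in the usual sense.

Call a homomorphism $\sigma$ from a circle algebra $C$ to $A$ \emph{good} if it sends the standard generators into $A^\om$, and each unitary $\sigma (z_i) + 1 - \sigma (e^{(i)}_{1,1})$ has nonzero class in $K_1 (A)$. These unitaries then have full spectrum, so $\sigma$ is injective. The Leibniz rule gives $\| \sigma (z_i)^n \|_\om \leq n \| \sigma (z_i) \|_\om$ for $n \geq 1$. Fourier expansion therefore shows that $\sigma (C^\infty) \subset A^\om$. It also shows that, for fixed $b \in C^\infty$, the element $\sigma (b)$ depends continuously in $A^\om$ on the images of the standard generators.

\begin{dfn}
Let $q \in A^\infty$ be a nonzero projection. A set $S \subset q A^\om q$ is \emph{approximable} (in $q A q$) if for every finite $F \subset S$ and $\ep > 0$ there is a good $\sigma \colon C \to A$ with $\sigma (1) = q$ such that each element of $F$ is within $\ep$ of $\sigma (C^\infty)$ in $\| \cdot \|_\om$.
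\end{dfn}

If $S$ is approximable, so is the closed *-subalgebra of $A^\om$ which it generates. If $S_1$ and $S_2$ are approximable in orthogonal corners, then $S_1 + S_2$ is approximable in the corner given by the sum of their units.

\begin{lem}\label{Local}
If $A^\om$ is approximable in $A$, then it is an AT~algebra.
\end{lem}

\begin{proof}
Let $\rho \colon C \to A$ be good and unital, let $S \subset C^\infty$ be finite, and let $\ep > 0$. We claim that if $\rho' \colon C' \to A$ is good and unital, and $B = \rho' ((C')^\infty)$ approximates the images of the standard generators of $C$ well enough, then there is a unital homomorphism $\iota \colon C \to C'$, preserving smooth functions, with $\| \rho' \iota (b) - \rho (b) \|_\om < \ep$ for $b \in S$.

Note that $B$ is closed under holomorphic functional calculus. List the images under $\rho$ of the diagonal matrix units as $e_1, \dots, e_N$. Approximate $\sum_n n e_n$ by a selfadjoint element of $B$, and let $e_1', \dots, e_N'$ be its Riesz projections near $1, \dots, N$. Let $v$ be the image of $e^{(i)}_{j,1}$ with $j > 1$, or of $z_i$. Say $v^* v = e_k$ and $v v^* = e_l$. Approximate $v$ by $x \in e_l' B e_k'$, and set $v' = x (x^* x + 1 - e_k')^{-1/2}$. This is a partial isometry in $B$ from $e_k'$ to $e_l'$. These elements define $\iota$, which preserves smoothness because a smooth function of a smooth unitary matrix function is smooth. All the operations used are continuous in the Banach algebra $A^\om$, so the claim follows.

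Let $(a_k)$ be dense in $A^\om$. By the claim, we can recursively choose good unital maps $\rho_k \colon C_k \to A$, finite sets $S_k \subset C_k^\infty$, and unital homomorphisms $\iota_k \colon C_k \to C_{k+1}$ preserving smooth functions, as follows. The set $S_k$ contains the standard generators, the set $\iota_{k-1} (S_{k-1})$, and elements whose images under $\rho_k$ are within $2^{-k}$ of $a_1, \dots, a_k$. Moreover,
\[
\| \rho_{k+1} \iota_k (b) - \rho_k (b) \|_\om < 2^{-k-2} \qquad (b \in S_k).
\]
As $n \to \infty$, the maps $\rho_n \iota_{n-1} \cdots \iota_k$ converge in $A^\om$ on $S_k$, and hence pointwise in $A$ to a homomorphism $\sigma_k$. On $S_k$ it is within $2^{-k-1}$ of $\rho_k$. Thus $\sigma_k$ is good and $\bigcup_k \sigma_k (C_k^\infty)$ is dense. These algebras increase because $\sigma_{k+1} \iota_k = \sigma_k$.
\end{proof}

The induction will run over subgroups of groups of the following kind.

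\begin{dfn}
Let $q \in A^\infty$ be a nonzero projection. A \emph{toral group} with unit $q$ is a group $G \subset A^\infty$ of unitaries of $q A q$ which contains $S^1 q$, generates the C*-algebra $q A q$, and is such that $G / S^1 q$ is finitely generated and abelian. It is \emph{reduced} if $G / S^1 q$ is torsion free.

Subgroups $H \subset G$ are always assumed to contain $S^1 q$. The \emph{rank} of $H$ is the torsion free rank of $H / S^1 q$. We call $H$ \emph{rational} if all commutators of its elements have finite order.
\end{dfn}

Commutators in $G$ are scalars and define a bicharacter. Since $q A q$ is simple, the center of $G$ is $S^1 q$. Rank and rationality are unchanged on passing between a group and a subgroup of finite index.

\begin{lem}\label{Reduce}
Let $H$ be a subgroup of a toral group $G$. There is a subgroup $H_0$ of a reduced toral group such that $H_0$ has the same rank as $H$, is rational exactly when $H$ is, and is approximable only if $H$ is approximable.
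\end{lem}

\begin{proof}
Let $q$ be the unit of $G$. Let $F$ be a maximal abelian subgroup of the group of elements having finite order modulo scalars. Let $Z$ be the centralizer of $F$ in $G$, and let $f$ be a minimal projection of the finite dimensional algebra $C^* (F)$. For $g \in G$, the minimal projection $g f g^*$ equals $f$ if $g \in Z$. Otherwise it corresponds to a different character of $F$, and is orthogonal to $f$. So $Z$ has finite index $N$. If $g_1 = q, g_2, \dots, g_N$ are coset representatives, then $\sum_i g_i f g_i^*$ commutes with $G$ and hence equals $q$. Thus the $g_i f g_j^*$ are smooth matrix units in $q A q$. Since $f g f = 0$ for $g \notin Z$, the group $G_0 = f Z$ is toral with unit $f$.

Suppose $g \in Z$ and $f g^n$ is scalar, with $n \geq 1$. Then $g^n$ commutes with $Z$, so $g^{n N}$ commutes with $G$ and is scalar. By maximality, $g \in F$, and so $f g$ is scalar. Therefore $G_0$ is reduced, and $Z / S^1 q \to G_0 / S^1 f$ has finite kernel. It follows that $H_0 = f (H \cap Z)$ has the required rank and rationality.

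Choose the $g_i$ to be the products of representatives for $G / H Z$ with representatives in $H$ for $H Z / Z$. Then, for $h \in H$, each matrix entry $f g_i^* h g_j f$ is zero or belongs to $H_0$. Tensoring good homomorphisms into $f A f$ with $M_N$ gives the last assertion.
\end{proof}

\begin{lem}\label{Basis}
Let $G$ be a reduced toral group with unit $q$. Let $w_1, \dots, w_n$ represent a basis of $G / S^1 q$, and choose a real skew symmetric $\ph$ with $w_j w_k = \e (\ph_{j,k}) w_k w_j$. Then $\ph$ is nondegenerate, $n = d$, and $w_1 + 1 - q$ has nonzero class in $K_1 (A)$. If the upper left $r \times r$ block of $\ph$ is rational, then for every $j$,
\begin{equation}\label{ColDim}
\dim_\Q \operatorname{span}_\Q \{ 1, \ph_{1,j}, \dots, \ph_{r,j} \} \leq \kappa + 1.
\end{equation}
\end{lem}

\begin{proof}
Since the center of $G$ is scalar, $\ph$ is nondegenerate, and so $A_\ph \cong q A q$. The inclusion of this full corner in $A$ is an isomorphism on K-theory. Theorem~\ref{Facts}(2) now gives $n = d$ and the statement about $w_1$.

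By Theorem~\ref{Facts}(3), the number $1$ and the entries of $\ph$ lie in $\tau (q)^{-1} \tau_* (K_0 (A))$. So the dimension in~\eqref{ColDim} is at most $1 + \min (r, m - 1)$. The image of the trace on $K_0 (C^* (w_1, \dots, w_r))$ has rank one, so its kernel has rank $2^{r-1} - 1$. This kernel embeds in that of $\tau_*$, whence $2^{r-1} - 1 \leq 2^{d-1} - m$. Thus $\min (r, m - 1) \leq \kappa$.
\end{proof}

\section{Rieffel projections and the cutting of toral groups}\label{Cutting}

In this section we split a toral group along a Rieffel projection and estimate the error in $\| \cdot \|_\om$. The first two lemmas are calculations with Heisenberg modules, written out in the form we need.

\begin{ntn}\label{Bracket}
Let $G$ be a reduced toral group with unit $q$, and let $U, V \in G$ satisfy $U V = \e (\eta) V U$ with $0 < \eta < 1$. Let $a$ be $\eta$ or $\eta - 1$. For a smooth $1$-periodic function $F$, let $F [V] \in q A^\infty q$ be the result of applying $\e (y) \mapsto F (y)$ to $V$. Thus $U F [V] U^* = F (\cdot + a) [V]$. For $f, g \in C_c^\infty (\R)$, define the finite sum
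\[
\ip{f}{g} = \sum_{n \in \Z} F_n [V] U^n,
\qquad
F_n (y) = \sum_{k \in \Z} f (y + k) \overline{g (y + k + n a)}.
\]
For $s, t \in \R$, put $(T_{s,t} f) (y) = \e (- s y / a) f (y + t)$, so that
\begin{equation}\label{Heis}
T_{s,t} T_{s',t'} = \e (- s' t / a) T_{s + s', t + t'}.
\end{equation}
An operator $T = \lambda T_{s,t}$, with $\lambda \in S^1$, \emph{covers} $w \in G$ if $w U w^* = \e (s) U$ and $w V w^* = \e (t) V$.
\end{ntn}

\begin{lem}\label{Calc}
The following identities hold.
\begin{enumerate}
\item $\ip{f}{g}^* = \ip{g}{f}$ and $\ip{f}{g} U^* = \ip{f}{T_{0,a} g}$.
\item $\ip{f}{g} F [V] = \ip{f}{\overline{F} g}$ for smooth $1$-periodic $F$, and $\ip{h f}{g} = \ip{f}{\overline{h} g}$ for smooth $a$-periodic $h$.
\item $w \ip{f}{g} w^* = \ip{T f}{T g}$ if $T$ covers $w$.
\item $\ip{f}{g} \ip{f'}{g'} = \sum_{j \in \Z} \ip{h_j f}{T_{0,j} g'}$, a finite sum, where
\[
h_j (y) = \sum_{n \in \Z} \overline{g (y + n a)} f' (y + j + n a).
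\]
\end{enumerate}
\end{lem}

\begin{proof}
Compare coefficients of powers of $U$. This gives (1) and (2) at once. On both sides of~(3), the coefficient of $U^n$ is $\e (n s) F_n (y + t)$. On both sides of~(4), the coefficient of $U^N$ is
\[
\sum_{j, k, n} f (y + k) \, \overline{g (y + k + n a)} \, f' (y + k + j + n a) \, \overline{g' (y + k + j + N a)}. \qedhere
\]
\end{proof}

Call $g \in C_c^\infty (\R)$ a \emph{window} if it is supported in an interval of length less than $1$ and $\sum_n |g (y + n a)|^2 = 1$ for all $y$. The operators $\lambda T_{s,t}$ preserve windows. For a window $g$, Lemma~\ref{Calc}(4) gives
\begin{equation}\label{Window}
\ip{f}{g} \ip{g}{f'} = \ip{f}{f'}.
\end{equation}

\begin{lem}\label{Corner}
Let $g$ be a window. Then $p = \ip{g}{g}$ is a nonzero projection. The map $(w, T) \mapsto \ip{g}{T g} w$, defined on the group of pairs in which $T$ covers $w$, is a homomorphism onto a toral group with unit $p$. For smooth $a$-periodic $h$, the element $\widetilde{h} = \ip{h g}{g}$ lies in the closed span in $A^\om$ of the integer powers of $W = \ip{g}{T_{1,0} g}$.
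\end{lem}

\begin{proof}
By~\eqref{Window}, $p$ is a projection. Since $G$ is reduced and $U, V$ do not commute, they are independent modulo scalars. Hence $\tau (p) = \tau (q) \int |g|^2 > 0$. The same identity and Lemma~\ref{Calc}(3) show that $\ip{g}{T g} w$ is a unitary of $p A p$, and that
\[
\ip{g}{T g} w \ip{g}{T' g} w' = \ip{g}{T g} \ip{T g}{T T' g} w w' = \ip{g}{T T' g} w w'.
\]
Let $G'$ be the image. Modulo scalars it is a quotient of an abelian extension of $G / S^1 q$ by $\Z^2$, so it is finitely generated and abelian.

By~\eqref{Window} and Lemma~\ref{Calc}(2), we have $\widetilde{h} \ip{g}{f} = \ip{h g}{f} = \ip{g}{\overline{h} f}$. So $h \mapsto \widetilde{h}$ is a *-homomorphism. It is continuous from the smooth topology to $A^\om$, and sends $\e (y / a)$ to $W \in G'$. Fourier expansion proves the assertion about $\widetilde{h}$.

Finally, if $T$ covers $w$, then Lemma~\ref{Calc}(4) gives smooth $a$-periodic $h_j$ with
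\[
p w p = \ip{g}{g} \ip{T g}{T g} w = \sum_j \widetilde{h_j} \ip{g}{T_{0,j} T g} w \in C^* (G').
\]
Since the span of $G$ is dense in $q A q$, the group $G'$ generates $p A p$.
\end{proof}

Part~(3) of the next result is what allows exponents close to $1$: the term involving $s$ does not depend on the Lipschitz constant of $U$.

\begin{prp}\label{Cut}
For $0 < c < \frac12$ there is a constant $K$, depending only on $c$ and $\om$, with the following property. Let $G, q, U, V, \eta$ be as in Notation~\ref{Bracket}, with $c \leq \eta \leq 1 - c$. Let $H \subset G$ be a subgroup, and let $s, t \colon H \to \R$ be homomorphisms, vanishing on scalars, such that
\[
w U w^* = \e (s (w)) U \qquad \text{and} \qquad w V w^* = \e (t (w)) V.
\]
Put $a_1 = \eta$, $a_2 = \eta - 1$, $L_0 = 1 + \Lip (V)$, and $L_1 = L_0 + \Lip (U)$. Then there are toral groups $G_1, G_2$, whose units satisfy $p_1 + p_2 = q$, and maps $\pi_i \colon H \to G_i$ which induce homomorphisms modulo scalars, such that the following hold. In the estimates we assume $|s (w)|, |t (w)| \leq 1$.
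\begin{enumerate}
\item If $w w' = \lambda w' w$, then
\[
\pi_i (w) \pi_i (w') = \lambda \, \e \left( \frac{s (w') t (w) - s (w) t (w')}{a_i} \right) \pi_i (w') \pi_i (w).
\]
\item $\| \pi_1 (w) + \pi_2 (w) - w \|_\om \leq K \| w \|_\om (|s (w)| + |t (w)|) \Phi (L_1)$.
\item Suppose $U, V \in H$, with $s (U) = t (V) = 0$, $t (U) = \eta$, and $s (V) = 1 - \eta$. Then $\pi_1 (U) = p_1$ and $\pi_2 (V) = p_2$. For each $w$ there is $b$ in the closed span in $A^\om$ of the integer powers of $\pi_1 (V)$ such that
\[
\| b \pi_1 (w) + \pi_2 (w) - w \|_\om \leq K \| w \|_\om \big( |s (w)| \Phi (L_0) + |t (w)| \Phi (L_1) \big).
\]
\end{enumerate}
\end{prp}

\begin{proof}
Put $\delta = c / 4$. Fix a smooth $\beta \colon \R \to [0, \pi / 2]$ which is $0$ on $(- \infty, - \delta]$ and $\pi / 2$ on $[\delta, \infty)$. Set
\begin{align*}
g_1 (y) &= \sin \beta (y) \cos \beta (y - \eta), \\
g_2 (y) &= \sin \beta (y - \eta) \cos \beta (y - 1) \exp \big( 2 i \beta (y - \tfrac{1 + \eta}{2}) \big).
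\end{align*}
Their supports lie in $[- \delta, \eta + \delta]$ and $[\eta - \delta, 1 + \delta]$, and
\[
|g_1 (y)|^2 = \sin^2 \beta (y) - \sin^2 \beta (y - \eta), \qquad
|g_2 (y)|^2 = \sin^2 \beta (y - \eta) - \sin^2 \beta (y - 1).
\]
By telescoping, $g_i$ is a window for $a = a_i$. In any bracket involving $g_i$, we use $a = a_i$, both for the bracket and for $T_{s,t}$. Let $p_i$ and $G_i$ be given by Lemma~\ref{Corner}.

In $p_1 + p_2$ only $U^{-1}, U^0, U^1$ occur. The coefficient of $U^0$ is $1$, again by telescoping. The coefficient of $U$ is supported in $[- \delta, \delta]$ modulo $1$, where it equals
\[
g_1 (y) g_1 (y + \eta) + g_2 (y + 1) \overline{g_2 (y + \eta)}
= \sin \beta (y) \cos \beta (y) - \cos \beta (y) \sin \beta (y) = 0.
\]
By selfadjointness, $p_1 + p_2 = q$. Define $\pi_i (w) = \ip{g_i}{T_{s (w), t (w)} g_i} w$. Multiplicativity modulo scalars and~(1) follow from Lemma~\ref{Corner} and~\eqref{Heis}.

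For the estimates, all implied constants depend only on $c$ and $\om$. Suppose $x = \sum_{|n| \leq 5/c} F_n [V] U^n$, where each $F_n$ has $C^2$ norm at most $\ep$. Then $\sum_k (1 + |k|) |\widehat{F_n} (k)| = O (\ep)$. By the Leibniz rule, which also gives $\Lip (q) \leq 2 \Lip (V)$, we have $\| x \| = O (\ep)$ and $\Lip (x) = O (\ep L_1)$. So~\eqref{Interp} yields
\begin{equation}\label{Est}
\| x \|_\om = O (\ep \Phi (L_1)), \qquad \text{and likewise} \qquad \| F_0 [V] \|_\om = O (\ep \Phi (L_0)).
\end{equation}
For real numbers $s, t$ with $|s|, |t| \leq 1$, consider
\[
x_{s,t} = \ip{g_1}{T_{s,t} g_1} + \ip{g_2}{T_{s,t} g_2}.
\]
It involves only $U^n$ with $|n| \leq 5 / c$. The derivatives of order at most three of its coefficients, with respect to $(y, s, t)$, are $O (1)$. Since $x_{0,0} = q$, applying~\eqref{Est} to $x_{s,t} - x_{0,0}$ proves~(2).

Assume the hypotheses of~(3). Lemma~\ref{Calc}(1) gives $\pi_1 (U) = p_1$. The operator $T_{1 - \eta, 0}$ is multiplication by $\e (y)$ if $a = a_2$, and by $\e (y) \e (- y / \eta)$ if $a = a_1$. So Lemma~\ref{Calc}(2) gives $\pi_2 (V) = p_2$ and $\pi_1 (V) = \ip{g_1}{T_{1,0} g_1}$.

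Choose a smooth real $1$-periodic function $\rho$ with $\rho (y) = y / (\eta - 1)$ on $[\eta - \delta, 1 + \delta]$. The remaining interval has length at least $c / 2$, so we can take the $C^3$ norm of $\rho$ to be $O (1)$. For $|y| \leq \delta$,
\[
\rho (y + \eta) - \rho (y) = \rho (y + \eta) - \rho (y + 1) = 1.
\]
Therefore the function $y / \eta - \rho (y)$ on $[- \delta, \eta + \delta]$ extends to a smooth $\eta$-periodic function $\psi$. Put $b_s = \ip{\e (- s \psi) g_1}{g_1}$. By Lemma~\ref{Corner}, it lies in the closed span of the powers of $\pi_1 (V)$. Set
\[
x'_{s,t} = b_s \ip{g_1}{T_{s,t} g_1} + \ip{g_2}{T_{s,t} g_2}
= \ip{g_1}{\e (s \psi) T_{s,t} g_1} + \ip{g_2}{T_{s,t} g_2}.
\]
As before, $\| x'_{s,t} - x'_{s,0} \|_\om = O (|t| \Phi (L_1))$. By the choice of $\rho$ and $\psi$,
\[
x'_{s,0} = \ip{g_1}{\e (- s \rho) g_1} + \ip{g_2}{\e (- s \rho) g_2} = (p_1 + p_2) \, \e (s \rho) [V] = \e (s \rho) [V].
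\]
The second estimate in~\eqref{Est} now gives $\| x'_{s,0} - q \|_\om = O (|s| \Phi (L_0))$. This proves~(3), with $b = b_{s (w)}$.
\end{proof}

\section{Diophantine approximation}\label{Dioph}

In this section we find exponents $x$ and $y$ for the unitaries $V = w^x$ and $U = w^y$ of Proposition~\ref{Cut}. The first lemma works in the lattice with a split quadratic form that underlies the Morita equivalences of Rieffel and Schwarz~\cite{RS}.

We use the Chabauty topology on the closed subgroups of a Euclidean space. Subgroups $\Gamma_k$ converge to $\Gamma_\infty$ if every point of $\Gamma_\infty$ is a limit of a sequence $\lambda_k \in \Gamma_k$, and every cluster point of such a sequence lies in $\Gamma_\infty$. Every sequence of closed subgroups has a convergent subsequence, and passage to the annihilator in the Pontryagin dual is continuous~\cite{Cr}.

\begin{lem}\label{Hyperbolic}
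Let $\ph$ be a real skew symmetric $r \times r$ matrix with an irrational entry. There are constants $c, K > 0$ and sequences $x_k, y_k \in \Z^r$, $\xi_k \in \ph x_k + \Z^r$, and $\zeta_k \in \ph y_k + \Z^r$ such that:
\begin{enumerate}
\item $x_k \cdot \xi_k = y_k \cdot \zeta_k = 0$, $\ y_k \cdot \xi_k + x_k \cdot \zeta_k = 1$, and $c \leq y_k \cdot \xi_k \leq 1 - c$.
\item $\xi_k \to 0$, $\ \zeta_k \to 0$, $\ |x_k| |\zeta_k| \leq K$, and $(|x_k| + |y_k|) |\xi_k| \leq K$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $\Lambda = \{ (x, \ph x + n) \colon x, n \in \Z^r \}$ is self-dual for the pairing
\[
B ((x, \xi), (y, \zeta)) = x \cdot \zeta + y \cdot \xi,
\]
and $x \cdot \xi = x \cdot n$ is an integer on it. Call $(x, \xi)$ \emph{null} if $x \cdot \xi = 0$.

We first remove the vectors with $\xi = 0$. They form a primitive sublattice $R$ on which $B$ vanishes. Its span is $Y^\perp \times \{ 0 \}$ for a rational subspace $Y \subset \R^r$, and $Y \neq 0$ because $\ph$ is not rational. Let $P$ be the orthogonal projection onto $Y$, and put
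\[
\Gamma = \{ (P x, \xi) \colon (x, \xi) \in \Lambda, \ \xi \in Y \} \subset Y \times Y.
\]
This is the quotient by $R$ of the sublattice $B$-orthogonal to $R$, so it is a self-dual lattice in $Y \times Y$. Again $x \cdot \xi \in \Z$ on $\Gamma$. The first coordinates of its elements form a discrete subgroup of $Y$, and its nonzero elements have $\xi \neq 0$. It has nonzero null vectors $(0, n)$, with $n \in Y \cap \Z^r$. Any element of $\Gamma$ lifts to $\Lambda$ by adding to its first coordinate a vector in $Y^\perp$ of uniformly bounded length. Such lifts preserve (1) and (2), after increasing $K$. So it suffices to find the sequences in $\Gamma$.

We claim that there is $K_1$ such that for every $L > 0$ some nonzero null $(x, \xi) \in \Gamma$ satisfies
\begin{equation}\label{Dirichlet}
|x| \leq K_1 L \qquad \text{and} \qquad |\xi| \leq K_1 / L.
\end{equation}
The image of $\Gamma$ under $(x, \xi) \mapsto (x / L, L \xi)$ is self-dual, so has covolume $1$. If it has a nonzero vector of length less than $1$, that vector is null by integrality. Otherwise, by Minkowski's second theorem (see~\cite{Ca}), it has a basis with lengths bounded independently of $L$. Only finitely many integer matrices occur as the Gram matrix of $B$ in such a basis, and each has a nonzero integral null vector. Choosing one for each matrix proves the claim. Since $\Gamma$ is discrete, $x \neq 0$ in~\eqref{Dirichlet} when $L$ is large.

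For large $k$, let $(x_k, \xi_k)$ minimize $|x| |\xi|^2$ among null vectors of $\Gamma$ with $0 < |x| \leq k$. By~\eqref{Dirichlet} the minimum tends to $0$. Hence $\xi_k \to 0$, and then $|x_k| \to \infty$ by discreteness. Taking $L = |x_k| / K_1$ in~\eqref{Dirichlet} gives $|x_k| |\xi_k|^2 \leq K_1^4 / |x_k|$, that is,
\begin{equation}\label{Product}
|x_k| |\xi_k| \leq K_1^2.
\end{equation}
The lattices
\[
\Gamma_k = \{ (x / |x_k|, \, \xi / |\xi_k|) \colon (x, \xi) \in \Gamma \},
\qquad
\Gamma_k' = \{ (|\xi_k| y, \, |x_k| \zeta) \colon (y, \zeta) \in \Gamma \}
\]
are each other's annihilators for $\e \circ B$. Passing to a subsequence, assume that they converge to $\Gamma_\infty$ and its annihilator $\Gamma_\infty'$, and that $(x_k / |x_k|, \xi_k / |\xi_k|) \to (a, b)$. Then $a$ and $b$ are orthogonal unit vectors. Consider
\[
N = \{ (u, v) \in \R^2 \colon (u a, v b) \in \Gamma_\infty \},
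\]
a closed subgroup containing $(1, 1)$.

No nonzero $(u, v) \in N$ has both $|u| < 1$ and $|u| v^2 < 1$. Indeed, given such a point, choose $(x_k', \xi_k') \in \Gamma$ whose images in $\Gamma_k$ converge to $(u a, v b)$. By~\eqref{Product} and $a \cdot b = 0$, the integers $x_k' \cdot \xi_k'$ tend to $0$. So these vectors are eventually nonzero and null. Since $\xi_k' \to 0$, eventually $x_k' \neq 0$. But eventually also $|x_k'| < |x_k|$ and $|x_k'| |\xi_k'|^2 < |x_k| |\xi_k|^2$, contradicting minimality.

In particular, $N$ is discrete and $(1, 1)$ is primitive in it. We deduce that the annihilator $N^\perp \subset \R^2$ contains a point with positive coordinates whose sum is $1$. If $N = \Z (1, 1)$, take $(\frac12, \frac12)$. Otherwise $N$ has a basis $(1, 1), (u, v)$ with $v < u$ and $0 \leq u < 1$. The previous paragraph forces $u > 0$ and $v < - 1$, and we take $(- v, u) / (u - v)$.

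By biduality, the image of $\Gamma_\infty'$ under $(y, \zeta) \mapsto (a \cdot \zeta, b \cdot y)$ has annihilator $N$. So it is dense in $N^\perp$. The sum of the two coordinates is an integer on $N^\perp$. Hence there is $(y, \zeta) \in \Gamma_\infty'$ for which $a \cdot \zeta$ and $b \cdot y$ are positive with sum $1$. Choose $(y_k, \zeta_k) \in \Gamma$ with $(|\xi_k| y_k, |x_k| \zeta_k) \to (y, \zeta)$. Then $|y_k| |\xi_k|$ and $|x_k| |\zeta_k|$ are bounded, $y_k \cdot \xi_k \to b \cdot y \in (0, 1)$, and the integer $y_k \cdot \xi_k + x_k \cdot \zeta_k$ is eventually $1$.

Finally, put $n_k = y_k \cdot \zeta_k$, and subtract $n_k (x_k, \xi_k)$ from $(y_k, \zeta_k)$. For large $k$ the result is null, and $y_k \cdot \xi_k$ and $x_k \cdot \zeta_k$ are unchanged. The two bounds persist, because $|n_k| |x_k| |\xi_k|$ is at most the product of the two bounded quantities. Since $|x_k| \to \infty$, we get $\zeta_k \to 0$. Together with~\eqref{Product}, this proves (1) and (2) for all large $k$.
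\end{proof}

For $v \in \R^d$, let $v |_r \in \R^r$ consist of its first $r$ coordinates.

\begin{lem}\label{Irrational}
Let $\ph$ be a nondegenerate $d \times d$ matrix whose upper left $r \times r$ block is rational, with $r \geq 2$, and which satisfies~\eqref{ColDim} for all $j$. Then there is $K$ such that, for arbitrarily small $\ep > 0$, there are $x, y \in \Z^d$ and
\[
\xi \in (\ph x) |_r + \Z^r, \qquad \zeta \in (\ph y) |_r + \Z^r, \qquad
\eta \in (y \cdot \ph x + \Z) \cap [\tfrac15, \tfrac45]
\]
such that:
\begin{enumerate}
\item $|\xi| + |\zeta| \leq K \ep$ and $|x| + |y| \leq K \ep^{- \kappa}$.
\item For some $2 \times 2$ minor $\Delta$ of the matrix with columns $\xi, \zeta$, both $\Delta / \eta$ and $\Delta / (\eta - 1)$ are irrational.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_1, \dots, \delta_d$ be the standard basis of $\Z^d$. Put $v_j = (\ph \delta_j) |_r$ and $J = \{ j \colon v_j \notin \Q^r \}$. By nondegeneracy, $J \neq \varnothing$. By~\eqref{ColDim}, the closed subgroup of $\R^r / \Z^r$ generated by $v_j$ has dimension at most $\kappa$. The pigeonhole principle thus gives $K_1$ such that for each $j \in J$ and integer $Q \geq 1$ there are $1 \leq n \leq Q$ and $p \in \Z^r$ with $|n v_j - p| \leq K_1 Q^{- 1 / \kappa}$.

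Let $D_Q$ be the set of all vectors $n v_j - p$ of length at most $2 K_1 Q^{- 1 / \kappa}$, with $j \in J$, $1 \leq n \leq Q$, and $p \in \Z^r$. These vectors are nonzero, and $D_Q \cap D_{Q + 1} \neq \varnothing$.

We claim that $D_Q$ contains two linearly independent vectors for infinitely many $Q$. If not, all $D_Q$ with $Q$ large lie on one line $\ell$ through $0$. Fix $j \in J$. The pairs $(n, p)$ which occur with $j$ for large $Q$ are not all proportional, since $n v_j - p$ is nonzero and tends to $0$. So $\ell$ contains a nonzero vector
\[
n' (n v_j - p) - n (n' v_j - p') = n p' - n' p \in \Z^r.
\]
Thus $\ell$ is rational, and $v_j \in \ell + \Q^r$ for all $j$. A nonzero $h \in \Q^r$ orthogonal to $\ell$ then has $h \cdot v_j \in \Q$ for all $j$. This contradicts nondegeneracy and proves the claim.

For such a large $Q$, choose independent $\xi = n v_j - p$ and $\zeta = n' v_{j'} - p'$ in $D_Q$, with $|\xi| \leq |\zeta|$. Put $\ep = |\zeta|$, so that $Q \leq (2 K_1)^\kappa \ep^{- \kappa}$. Let $\zeta_l$ be a coordinate of $\zeta$ of largest absolute value. It is irrational for large $Q$, since it is small and nonzero, whereas rational values have bounded denominators. Let $M$ be a common denominator for the upper left block of $\ph$. Take
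\[
y = n' \delta_{j'} \qquad \text{and} \qquad x = n \delta_j + i M \delta_l,
\]
with $i \in \Z$ to be chosen. The congruences for $\xi$ and $\zeta$ hold for all $i$. Increasing $i$ by $1$ changes $y \cdot \ph x$ by $- M \zeta_l$ modulo $1$. For large $Q$, two consecutive values of $i$ in $[0, 2 / |\zeta_l|]$ therefore put the fractional part $\eta$ of $y \cdot \ph x$ in $[\frac{3}{10}, \frac{9}{20}]$. For at least one of them, $\eta$ is irrational. With that choice, (1) holds.

Let $\Delta$ be a nonzero minor. Since $\eta$ is irrational, there is at most one $\rho \in \Q$ with $\Delta / (\eta - \rho) \in \Q$. So (2) holds unless this exceptional value is $0$ or $1$. In that case replace $y, \zeta, \eta$ by $4 y, 4 \zeta, 4 \eta - 1$. The two quotients in~(2) become $\Delta / (\eta - \frac14)$ and $\Delta / (\eta - \frac12)$, which are irrational.
\end{proof}

\section{Direct limit decomposition in H\"older norms}\label{Limit}

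We now carry out the induction, and then show that the Lipschitz norm cannot be reached. Recall that $\te$ is nondegenerate and that $\kappa \leq d - 1$ was defined in Notation~\ref{Kappa}.

\begin{prp}\label{Induction}
Suppose $\om (t) / t^{1 / \kappa} \to \infty$ as $t \to 0$. Then every subgroup of a toral group in $A$ is approximable.
\end{prp}

\begin{proof}
The hypothesis says that $\Phi (L) = o (L^{1 / \kappa})$ as $L \to \infty$. In particular, $\Phi (L) = o (L)$.

We use induction on the rank $r$ of the subgroup $H \subset G$. In each rank we treat the groups which are not rational before the rational ones. By Lemma~\ref{Reduce}, we may assume that $G$ is reduced. After enlarging $H$ by finite index, we may also assume that it is generated by the scalars and $w_1, \dots, w_r$, where $w_1, \dots, w_d$ and $\ph$ are as in Lemma~\ref{Basis}. Note that $w^x w^y = \e (x \cdot \ph y) w^y w^x$ and $\Lip (w^x) = O (1 + |x|)$.

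If $r \leq 1$, the homomorphism from $C (S^1)$ sending $z$ to $w_1$ is good by Lemma~\ref{Basis}, and the image of $C^\infty (S^1)$ contains $H$.

Let $r \geq 2$. When Proposition~\ref{Cut} is applied, write $H_i = S^1 \pi_i (H) \subset G_i$, and let $B_i$ be the closed span of $H_i$ in $A^\om$. It suffices to find cuts for which $H_1$ and $H_2$ are approximable and $w_1, \dots, w_r$ are arbitrarily close to $B_1 + B_2$. For then $\{ w_1, \dots, w_r \}$ is approximable, and hence so is $H$.

Suppose $H$ is not rational. Apply Lemma~\ref{Hyperbolic} to the upper left $r \times r$ block of $\ph$, and take
\[
U = w^{y_k}, \quad V = w^{x_k}, \quad \eta = y_k \cdot \xi_k, \quad
s (w^x) = x \cdot \zeta_k, \quad t (w^x) = x \cdot \xi_k \quad (x \in \Z^r).
\]
The hypotheses of Proposition~\ref{Cut}(3) hold, with $c$ independent of $k$. Both $U$ and $V$ have infinite order modulo scalars, while $\pi_1 (U) = p_1$ and $\pi_2 (V) = p_2$. So $H_1$ and $H_2$ have rank less than $r$, and are approximable. Moreover, $L_0 = O (1 / |\zeta_k|)$ and $L_1 = O (1 / |\xi_k|)$. Thus, for $j \leq r$, the distance from $w_j$ to $B_1 + B_2$ is
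\[
O \big( |\zeta_k| \Phi (L_0) + |\xi_k| \Phi (L_1) \big),
\]
which tends to $0$ as $k \to \infty$.

Suppose $H$ is rational. By Lemma~\ref{Basis} we can apply Lemma~\ref{Irrational}. Take $U = w^y$, $V = w^x$, and $\eta$ from that lemma. For $j \leq r$, let $s (w_j)$ and $t (w_j)$ be the $j$-th coordinates of $\zeta$ and $\xi$. By Proposition~\ref{Cut}(1), some commutator in $H_i$ is a root of unity times $\e (\Delta / a_i)$. So $H_1$ and $H_2$ are not rational. They have rank at most $r$, and are therefore approximable by what has been proved. By Proposition~\ref{Cut}(2), the distance from $w_j$ to $B_1 + B_2$ is $O (\ep \Phi (L_1))$, with $L_1 = O (\ep^{- \kappa})$. This tends to $0$ with $\ep$.
\end{proof}

\begin{thm}\label{Main}
Let $A = A_\te$ be a simple noncommutative $d$-torus, with $d \geq 2$. If $\om$ is a modulus with $\om (t) / t^{1 / \kappa} \to \infty$ as $t \to 0$, then $A^\om$ is an AT~algebra. In particular, this is so for $\om (t) = t^\alpha$ whenever $0 < \alpha < 1 / (d - 1)$.
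\end{thm}

\begin{proof}
The scalars and $u_1, \dots, u_d$ generate a toral group whose closed span is $A^\om$. Apply Proposition~\ref{Induction} and Lemma~\ref{Local}.
\end{proof}

The obstruction at exponent $1$ is that, as far as the trace can detect, a circle algebra has only one direction of differentiation.

\begin{thm}\label{Sharp}
If $\om (t) / t$ is bounded as $t \to 0$, then $A^\om$ is not an AT~algebra.
\end{thm}

\begin{proof}
Let $\partial_j$ be the derivation with $\partial_j (u^x) = x_j u^x$. By the hypothesis on $\om$, it extends to a bounded derivation $A^\om \to A$. Suppose $A^\om$ is an AT~algebra. Then there are a unital circle subalgebra $C \subset A$ with $C^\infty \subset A^\om$, and invertible $b_1, b_2 \in C^\infty$ so close to $u_1, u_2$ that the elements $X_{j,k} = b_k^{-1} \partial_j (b_k)$ satisfy
\begin{equation}\label{Jacobian}
\| X_{1,1} - 1 \|, \ \| X_{2,2} - 1 \|, \ \| X_{1,2} \|, \ \| X_{2,1} \| < \tfrac13.
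\end{equation}
Let $D \subset C$ be the finite dimensional algebra of constant functions, and let $z$ be the central unitary given by the coordinate in every summand. Truncating Fourier series, we may assume that $b_1$ and $b_2$ are Laurent polynomials in $z$ over $D$.

Every derivation from $D$ to a bimodule is inner. So there is $h_j \in A$ such that $\partial_j' = \partial_j - [h_j, \cdot \,]$ vanishes on $D$. Then $\partial_j' (z^n)$ commutes with $D$. Let $E$ be the center valued trace of $C$, obtained by averaging over the unitary group of $D$. For $a \in C$, $g \in D$, and $n \in \Z$, the trace property gives
\[
\tau \big( a \, \partial_j' (g z^n) \big) = \tau \big( E (a g) \partial_j' (z^n) \big) = \tau \big( E (a g \, n z^{n-1}) \partial_j' (z) \big).
\]
If $f$ is in the center of $C$, then $\tau (f b_k^{-1} [h_j, b_k]) = 0$. With $\ell_k = E (b_k^{-1} \, d b_k / d z)$, we therefore get
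\begin{equation}\label{RankOne}
\tau (f X_{j,k}) = \tau \big( f \ell_k \partial_j' (z) \big).
\end{equation}
In particular,
\[
\tau (\ell_2^* \ell_2 X_{1,1}) = \tau (\ell_2^* \ell_1 X_{1,2})
\qquad \text{and} \qquad
\tau (\ell_1^* \ell_1 X_{2,2}) = \tau (\ell_1^* \ell_2 X_{2,1}).
\]
Put $\lambda_k = \tau (\ell_k^* \ell_k)^{1/2}$. By~\eqref{Jacobian} and the Cauchy-Schwarz inequality, $2 \lambda_2^2 \leq \lambda_1 \lambda_2$ and $2 \lambda_1^2 \leq \lambda_1 \lambda_2$. Hence $\lambda_1 = \lambda_2 = 0$. Now~\eqref{RankOne} gives $\tau (X_{1,1}) = 0$, contradicting~\eqref{Jacobian}.
\end{proof}

\begin{cor}\label{Exact}
Let $A = A_\te$ be simple. Suppose that the trace is injective on $K_0 (A)$, or that its image has rank two. Then $A^\om$ is an AT~algebra if and only if $\om (t) / t \to \infty$ as $t \to 0$. In particular, the possible H\"older exponents are exactly those in $(0, 1)$. This applies to every irrational rotation algebra, and to almost every $\te$ for each $d \geq 2$.
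\end{cor}

\begin{proof}
Under either hypothesis $\kappa = 1$. By concavity, $\om (t) / t$ either is bounded or tends to infinity as $t \to 0$. So Theorems~\ref{Main} and~\ref{Sharp} give the equivalence. For $d = 2$ we always have $m = 2$. In general, $1$ and the Pfaffians in Theorem~\ref{Facts}(3) are linearly independent polynomials in the entries of $\te$. For almost every $\te$, their values are thus rationally independent and $\te$ is nondegenerate, and then $m = 2^{d-1}$.
\end{proof}

We have not determined whether every exponent below $1$ is possible for every simple noncommutative torus. The first case left open is $d = m = 3$, which includes the crossed products by minimal rotations of $(S^1)^2$. There Theorem~\ref{Main} gives all exponents below $\frac12$.

\end{document}
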